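# A short proof that the degeneracy bound for subgraph queries is never tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alweiss, Ben Hamida, He and Moreira proved that a fixed graph of degeneracy $d\ge2$ can be found in $G(\infty,p)$ with $o(p^{-d})$ adjacency queries, saving an iterated logarithm. We prove their theorem by induction from one reduction: delete the top layer of the graph and replace each vertex of the next layer by twins. The proof also gives an exponentially larger saving. A separate short argument proves their companion lower bound for the triforce, in a sharp form, and their conjecture on $(1,1)$-degenerate graphs.

## 1. Introduction

In $G(\infty,p)$, each pair from a countably infinite vertex set is an edge independently with probability $p$. An algorithm adaptively queries distinct pairs. It *finds* $H$ if the edges it has revealed contain a copy of $H$. Let $f(H,p)$ be the least number of queries that suffices to find $H$ with probability at least $1/2$. Such problems were introduced by Ferber, Krivelevich, Sudakov and Vieira [4], and the function $f$ by Conlon, Fox, Grinshpun and He [2].

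Write $b=1/p$, $\log_0 b=b$ and $\log_{i+1}b=\log(\log_i b)$, with natural logarithms. All asymptotics are as $p\to0$.

Call $H$ a **$(d,\Delta)$-graph** if it has an acyclic orientation in which every outdegree is at most $d$ and every directed path has at most $\Delta$ edges. If $H$ has degeneracy $d$, the least such $\Delta$ is its *depth*. Embedding one vertex at a time gives $f(H,p)=O_H(b^d)$.

### Previous results

The main theorem of Alweiss, Ben Hamida, He and Moreira [1, Theorem 1] states that every graph $H$ of degeneracy $d\ge2$ and depth $\Delta\ge1$ satisfies

$$
f(H,p)=O_H\!\left(b^d\,\frac{\log_{\Delta+1}b}{\log_\Delta b}\right). \tag{1}
$$

They also showed that the saving need not be a power of $b$. The *triforce* $T$ is a triangle together with one new common neighbour for each pair of its vertices. With $\ell=\log b/\log\log b$, they proved

$$
f(T,p)=\Omega(b^2/\ell^4)\qquad\text{and}\qquad f(T,p)=O(b^2/\ell^{1/2}). \tag{2}
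$$

I know of no later proof or improvement of (1) or (2). Their third main result concerns cliques in $G(n,1/2)$. It was reproved by Csóka and Pongrácz [3] and is not treated here.

### What is new

The main contribution is a simpler proof of (1), which gives a stronger statement.

**Theorem 1.** *If $H$ has $n$ vertices, degeneracy $d\ge2$ and depth $\Delta\ge1$, then*

$$
f(H,p)=O_H\!\left(\frac{b^d}{(\log_{\Delta-1}b)^{1/(8n)}}\right).
$$

With $x=\log_{\Delta-1}b$, the saving in (1) is $\log x/\log\log x$, and the saving here is $x^{1/(8n)}$. So Theorem 1 implies (1) for every $H$.

The proof in [1] keeps a shrinking "cloud" of candidates for every vertex of $H$ at once. It maintains an adjacency invariant and a three-case size invariant. Each round has an active part and an inactive part, and the active part uses a binomial upper-tail estimate to find a vertex of exceptionally large degree.

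We keep one idea from [1]: try many candidates for a vertex and retain a lucky one. The new step is to *make the candidates part of the target graph*, so that the induction hypothesis supplies them. There are then no shrinking sets, size invariants, active and inactive cases, or binomial tails. Each deleted vertex needs just one edge from the lucky candidate. The only probability estimates are Markov's inequality and the chance that at least one of several independent trials succeeds. Section 2 contains the whole proof.

Section 3 is independent of Section 2. It replaces the subgraph-counting recursions and the case analysis behind the lower bound in (2) with one lemma, and obtains the correct order of magnitude.

**Theorem 2.** *The triforce satisfies $f(T,p)=\Theta(b^2/\ell)$.*

Following [1], call $H$ *$(1,1)$-degenerate* if its vertices can be partitioned into induced trees $T_1,\dots,T_q$ so that each vertex of $T_i$ has at most one neighbour in $T_1\cup\dots\cup T_{i-1}$. Section 5 of [1] shows that such graphs have $f(H,p)=O(b^{2-\varepsilon})$ for some $\varepsilon>0$. It conjectures that all other $2$-degenerate graphs have $f(H,p)=b^{2-o(1)}$. The same lemma proves this conjecture.

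**Theorem 3.** *If $H$ has $n$ vertices and is not $(1,1)$-degenerate, then $f(H,p)=\Omega_H(b^2/\ell^{\,n-2})$.*

No result from the literature is used in the proofs.

## 2. Proof of the main theorem

For the induction, we allow the size of $H$ to depend on $p$.

**Proposition.** *Let $d\ge2$, $\Delta\ge1$ and $2\le n\le r$ be integers with*

$$
r^{8n}\le\log_{\Delta-1}b .
$$

*For every $(d,\Delta)$-graph $H$ with at most $n$ vertices, some algorithm makes at most $4db^d/r$ queries in expectation and finds $H$ with probability at least $1-1/r$.*

**Proof.** We use induction on $\Delta$. Orient $H$ as in the definition, and let the *height* of a vertex be the length of the longest directed path starting there. Height decreases along every arc. Let $W$ and $U$ be the sets of vertices of height $\Delta$ and $\Delta-1$, respectively. Both are independent sets. Each $w\in W$ has at most $d$ neighbours, at least one of which is in $U$.

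Form $H'$ by **deleting $W$ and replacing each $u\in U$ by $K=r^{3n}$ twins**, each having the neighbours that $u$ has in $H-W$. No arc of $H-W$ enters $U$, so $H'$ is a $(d,\Delta-1)$-graph. It has at most $nK\le m$ vertices, where $m=r^{4n}$.

*Finding $H'$.* If $\Delta=1$, then $H'$ has no edges and needs no queries. Otherwise, since $m\ge256$,

$$
\log\left(m^{8m}\right)\le m^2=r^{8n}\le\log_{\Delta-1}b .
$$

So $m^{8m}\le\log_{\Delta-2}b$, and the induction hypothesis applies to $H'$ with $m$ in place of both $n$ and $r$. As $m\ge2r$, we find $H'$ with expected cost at most $2db^d/r$ and failure probability at most $1/(2r)$. It remains to get from $H'$ to $H$ within the same two bounds.

*From $H'$ to $H$.* The copy of $H'$ gives images for all vertices outside $U\cup W$. Order $U$ arbitrarily, and assign each $w\in W$ to its last neighbour in $U$. Put $s=\lceil b/r^2\rceil$. For each $u\in U$ in order, do the following.

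1. For each $w$ assigned to $u$, the other neighbours of $w$ already have images, and there are at most $d-1$ of them. Test previously unused vertices one at a time until a set $S_w$ of $s$ common neighbours of these images has been found. Query all pairs between $S_w$ and the $K$ twins of $u$.
2. Choose a twin that has a neighbour in each of these sets $S_w$, and fail if there is none. Map $u$ to this twin, and map each assigned $w$ to a neighbour of the twin in $S_w$.

If no step fails, the result is a copy of $H$.

*Cost.* The hypothesis gives $r^2\le K\le b\le b^{d-1}$. Each member of $S_w$ takes at most $(d-1)b^{d-1}$ queries in expectation to find, and is then queried against $K$ twins. The total expected cost is therefore at most

$$
n\cdot s\cdot db^{d-1}\le r\cdot\frac{2b}{r^2}\cdot db^{d-1}=\frac{2db^d}{r}.
$$

*Failure probability.* Fix $u$. The sets $S_w$ are disjoint and are chosen without querying any pair between them and the twins of $u$. So, independently for each twin and each assigned $w$, the twin has a neighbour in $S_w$ with probability

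$$
1-(1-p)^s\ge1-e^{-1/r^2}\ge\frac1{2r^2}\ge r^{-3}.
$$

At most $n-1$ vertices are assigned to $u$, so each twin is suitable with probability at least $r^{-3(n-1)}=r^3/K$. Hence all $K$ twins are unsuitable with probability at most $e^{-r^3}\le r^{-3}$. Summing over $u$ bounds the failure probability by $n/r^3\le1/(2r)$. ∎

**Proof of Theorem 1.** Apply the Proposition with $r=\lfloor(\log_{\Delta-1}b)^{1/(8n)}\rfloor$, which is at least $\max(n,4)$ for small $p$. Stop the algorithm if it is about to exceed $16db^d/r$ queries. By Markov's inequality, it still succeeds with probability at least $1-\frac14-\frac14=\frac12$. ∎

## 3. The companion lower bound

We record the edges found by an arbitrary algorithm in a digraph. Call a vertex *old* once an edge at it has been found, and *new* before that. Suppose a query finds the edge $uv$.

- If exactly one endpoint was new, add one arc, from the new endpoint to the old one. Call the edge *one-way*.
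- Otherwise, add both arcs $u\to v$ and $v\to u$.

Each vertex is the tail of at most one one-way edge, because it is old afterwards.

**Lemma.** *For each $k\ge3$ there is $c>0$ such that the following holds for small $p$. An algorithm making at most $cb^2/\ell^{\,k-2}$ queries creates a directed cycle of length between $3$ and $k$ with probability at most $3/8$.*

**Proof.** Suppose some queries are *marked* before their answers are seen, and at most $S$ are ever marked. Any $t$ prescribed positions in the sequence of marked queries all yield edges with probability at most $p^t$. So

$$
\mathbb P(\text{at least $t$ marked queries find edges})\le (Sp)^t/t!. \tag{3}
$$

Let $D$ be the least integer with $D!\ge8b^2$, so that $D=\Theta(\ell)$. Put $M=\lfloor b/(32D^{k-2})\rfloor$, and allow $N\le Mb/8$ queries. By Markov's inequality, the algorithm finds $M$ or more edges with probability at most $1/8$. At this price we may stop it when it finds its $M$th edge. There are then always at most $2M$ arcs and at most $2M\le b$ old vertices.

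*Outdegrees are small.* Label vertices in the order in which they first occur in a query. At most $2N\le b^2$ labels are used. Fix a label $u$, and mark each query $uv$ in which $v$ is old. At most $b$ queries are marked. Every arc leaving $u$ comes from a marked query or from the first edge at $u$. By (3), the outdegree of $u$ exceeds $D$ with probability at most $1/D!$. So some outdegree exceeds $D$ with probability at most $1/8$.

*Few queries can close a cycle.* Now mark a query if, when it is made, all outdegrees are at most $D$ and its endpoints are joined by a directed path of length between $2$ and $k-1$. All these paths are present at the last moment when all outdegrees are at most $D$. The number of marked queries is therefore at most

$$
2M\,(D+D^2+\dots+D^{k-2})\le4MD^{k-2}\le b/8 .
$$

By (3), some marked query finds an edge with probability at most $1/8$.

If no outdegree ever exceeds $D$, then the last edge found in any directed cycle of length between $3$ and $k$ comes from a marked query. Adding the three probabilities proves the lemma. ∎

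**Proof of the lower bound in Theorem 2.** Consider a triforce that has been found. A vertex of it that became old earliest is not the tail of any of its one-way edges. So it has at most five one-way edges. The triforce contains three edge-disjoint triangles, so one of them has at most one one-way edge. That triangle carries a directed $3$-cycle. Apply the Lemma with $k=3$. ∎

**Proof of Theorem 3.** Here $n\ge3$. By the Lemma with $k=n$, it suffices to show that a found graph carrying no directed cycle of length at least $3$ is $(1,1)$-degenerate.

Consider its strongly connected components. No component contains a one-way edge, since that edge and a return path would form a directed cycle of length at least $3$. So any cycle of the underlying graph inside a component could be traversed as a directed cycle. Hence each component induces a tree.

Order the components so that all arcs between them go from later components to earlier ones. These arcs come from one-way edges, so each vertex has at most one neighbour in earlier components. ∎

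It remains to show that the lower bound for the triforce is sharp. We refine the construction in [1], which first finds many triangles sharing an edge.

**Proof of the upper bound in Theorem 2.** Let $k=\lfloor\ell/6\rfloor$ and $s=\lceil b/k\rceil$. Fix a vertex $x$, and find three disjoint sets $X,Y,Z$, each consisting of $s$ neighbours of $x$.

Query all pairs between $X$ and $Z$. Each vertex of $Z$ independently has a neighbour in $X$ with probability at least $1/(2k)$. The expected number of such vertices is at least $b/(2k^2)$. By Chebyshev's inequality, with probability $1-o(1)$ we can form $k$ disjoint blocks of $\lceil b/k^4\rceil$ such vertices.

Next query all pairs between $Y$ and $Z$. Each vertex of $Y$ independently has a neighbour in every block with probability at least

$$
(2k^4)^{-k}\ge k^{-5k}\ge b^{-5/6}.
$$

Since $|Y|\ge b/k$, with probability $1-o(1)$ some $y\in Y$ has neighbours $z_1,\dots,z_k$, one in each block.

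Finally, find $s$ previously unused neighbours of $y$, and query them against $z_1,\dots,z_k$. As $sk\ge b$, we find an edge $wz_i$ with probability at least $1-1/e$. The triangle $xyz_i$ now extends to a triforce:

- any $z_j$ with $j\ne i$ is adjacent to $x$ and $y$;
- a neighbour of $z_i$ in $X$ is adjacent to $x$ and $z_i$;
- $w$ is adjacent to $y$ and $z_i$.

The expected number of queries is at most $4sb+2s^2+sk=O(b^2/\ell)$. Stopping at ten times this bound leaves success probability at least $1-1/e-1/10-o(1)>1/2$. ∎
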